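\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem*{main*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CaP}{\mathrm{Ca}\mathbb{P}^2}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ml}{\langle}
\newcommand{\mr}{\rangle}

\begin{document}

\title[Geometric formality and positive curvature]{Geometric formality and positive curvature: a short proof of the Amann--Ziller theorem}
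\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amann and Ziller showed that, apart from rational homology spheres, the only geometrically formal homogeneous manifolds of positive curvature are symmetric. We give a short proof in which no Lie bracket and no exterior derivative is computed. The odd dimensional case follows from the Bochner formula, and the even dimensional case from the Leibniz rule for interior multiplication. The first argument needs no symmetry, and hence also applies to all positively curved metrics on the Eschenburg and Bazaikin spaces.
\end{abstract}

\maketitle

The harmonic forms of a closed Riemannian manifold represent its real cohomology, but in general they do not form an algebra. When they do, the metric is called \emph{geometrically formal} \cite{Ko}. This holds for compact symmetric spaces, whose harmonic forms are parallel, and for rational homology spheres, where there is nothing to check. Amann and Ziller \cite{AZ} found that there are no further examples among the homogeneous spaces of positive sectional curvature. Our purpose is to give a short proof of their result.

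\begin{main*}
Let $M$ be an orientable homogeneous Riemannian manifold of positive sectional curvature. If the metric is geometrically formal, then $M$ is a symmetric space or a rational homology sphere.
\end{main*}

In \cite{AZ} the manifold is tacitly taken to be simply connected. We only ask for orientability, and an example at the end of the paper shows that this assumption cannot be dropped.

\smallskip

As in \cite{AZ}, we start from the classification of positively curved homogeneous spaces. It leaves the Berger space $B^{13}$, the Aloff--Wallach spaces $W^7_{p,q}$, the flag manifolds $W^6$, $W^{12}$, $W^{24}$, and $\CP^{2n+1}$. Amann and Ziller go through this list by determining invariant forms and their differentials, with three separate cases for $W^7_{p,q}$. We replace these computations by two observations.

The first is that the highest non-vanishing power of a $2$-form is decomposable, and that positive curvature does not allow decomposable harmonic forms of intermediate degree. Hence a geometrically formal manifold of positive curvature and odd dimension has $b_2=0$. This rules out $B^{13}$ and all $W^7_{p,q}$ at once. It also shows that no positively curved metric on an Eschenburg space of dimension $7$ or on a Bazaikin space is geometrically formal, which answers a question in \cite{AZ} for such metrics.

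The second is that, under a simple condition on the cup product, geometric formality forces a harmonic form $u$ to be isotropic: the length of $\iota_Xu$ is the same for all unit vectors $X$. On $\CP^{2n+1}$ this singles out the Fubini--Study metric. On the three flag manifolds it fails, since the harmonic representative of a class pulled back from a projective plane is too close to being horizontal. Here a new argument is in fact needed, because the one given in \cite{AZ} for $W^{12}$ and $W^{24}$ overlooks some invariant forms; see the remark in Section 3.

\smallskip

The use of the Bochner formula follows B\"ar \cite{Ba}, who applied it to decomposable $2$-forms on geometrically formal $4$-manifolds. Kotschick and Terzi\'c \cite{KT1,KT2} showed that $W^6$ carries no geometrically formal metric at all, by evaluating the relations of its cohomology ring at a point. Recently Sferruzza \cite{Sf} classified the geometrically formal complex flag manifolds, using derivations of the cohomology ring built from the Lefschetz operator. Our second observation is in a similar spirit, but does not need a symplectic form, which $W^{12}$ and $W^{24}$ lack. The constants in \eqref{norm} are known from systolic geometry \cite{Be,BKSW,Br}.

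\smallskip

Section 1 recalls the classification and proves the isotropy lemma. Section 2 treats the odd dimensional spaces, Section 3 the flag manifolds, and Section 4 the complex projective spaces.

\section{Preliminaries}

We use the classification of Berger, Wallach, Aloff--Wallach and B\'erard Bergery in the form proved in \cite[Theorem, Tables A and B]{WZ}. Suppose that a compact connected Lie group acts isometrically and transitively on a simply connected manifold of positive curvature. Then one of the following holds, where in (c)--(e) the group contains, up to a finite kernel, the indicated transitive group $G$.
\begin{itemize}
\item[(a)] The manifold is a sphere or the rational homology sphere $B^7$.
\item[(b)] It is $\CP^n$, $\HP^n$ or $\CaP$ with a symmetric metric.
\item[(c)] It is $G/H=\SU(5)/\Sp(2)\cdot \mathrm S^1=B^{13}$ or $G/H=\SU(3)/\mathrm S^1=W^7_{p,q}$ with $p\ge q\ge1$. The group $N(H)/H$ is trivial, $\mathrm S^1$ or $\SO(3)$.
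\item[(d)] It is one of the flag manifolds $G/H=\SU(3)/\mathrm T^2$, $\Sp(3)/\Sp(1)^3$, $\mathrm F_4/\Spin(8)$.
\item[(e)] It is $G/H=\Sp(n+1)/\Sp(n)\cdot \mathrm S^1=\CP^{2n+1}$, $n\ge1$.
\end{itemize}

Let $M$ be as in the Theorem. It is compact with finite fundamental group, and the identity component of its isometry group lifts to a transitive group on the universal cover which commutes with the deck transformations. In case (a) the orientable quotient $M$ is again a rational homology sphere. In cases (b), (d) and (e) the dimension is even, so $M$ is simply connected by Synge's theorem. It thus remains to study (c), (d) and (e).

\smallskip

We need two standard facts. Harmonic forms are invariant under every connected group of isometries. On an oriented geometrically formal manifold, harmonic forms $u,v$ of the same degree have constant inner product, since $u\wedge *v$ is harmonic \cite[Lemma 4]{Ko}. All norms and inner products of forms below are pointwise.

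\begin{lem}\label{iso}
Let $M$ be a closed oriented geometrically formal manifold of dimension $km$, with $m$ even. Suppose that the polynomial $F(u)=\int_Mu^k$ on $H^m(M,\R)$ is not identically zero, and that either $b_m=1$, or $b_m=2$ and $F$ vanishes on three distinct lines. Then
$$
|\iota_Xu|^2=\tfrac1k\,|u|^2
$$
for every harmonic $m$-form $u$ and every unit tangent vector $X$.
\end{lem}

\begin{proof}
Let $X\in T_pM$. Since harmonic forms have constant length, we can regard the space $\cH$ of harmonic $m$-forms as a subspace of $\Lambda^mT_p^*M$. The operator $D=X^\flat\wedge\iota_X$ is a derivation of $\Lambda^*T_p^*M$ and is the identity in top degree. Hence
$$
k\,Du\wedge u^{k-1}=u^k .
$$
For $u\in\cH$, let $Su$ be the orthogonal projection of $Du$ to $\cH$. By geometric formality $u^{k-1}=*v$ for some $v\in\cH$, and so $Du\wedge u^{k-1}=\ml Du,v\mr\vol=Su\wedge u^{k-1}$. Thus $B=kS-\Id$ satisfies $Bu\wedge u^{k-1}=0$ at $p$. This form is harmonic, so it vanishes everywhere. In other words, the flow $e^{tB}$ preserves $F$.

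If $b_m=2$, the flow must preserve each of the finitely many lines on which $F$ vanishes, and so $B$ has three distinct eigenlines. In both cases $B$ is therefore a multiple of the identity, and $F\ne0$ gives $B=0$. It follows that $|\iota_Xu|^2=\ml Du,u\mr=\ml Su,u\mr=\frac1k|u|^2$.
\end{proof}

\section{The Berger space $B^{13}$ and the Aloff--Wallach spaces}

In case (c) the group $G$ is $2$-connected, so $\pi_2(G/H)\simeq\pi_1(H)$ has rank one and $b_2(G/H)=1$. The deck group of $M$ lies in the connected group $N(H)/H$ and hence acts trivially on cohomology. Thus $b_2(M)=1$ as well, and case (c) is excluded by the following.

\begin{prop}\label{odd}
A closed geometrically formal manifold of odd dimension $n$ and positive sectional curvature has $b_2=0$.
\end{prop}

\begin{proof}
Suppose that $\omega\ne0$ is a harmonic $2$-form, and let $\alpha=\omega^r$ be its highest power that is not identically zero. Then $\alpha$ is harmonic and $0<2r<n$. Since $\omega$ has rank at most $2r$ everywhere, at each point we can write $\alpha=f\,e^1\wedge\dots\wedge e^{2r}$ in a suitable orthonormal basis.

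In the Bochner formula $\Delta=\nabla^*\nabla+\cR$, the curvature term is given by
$$
\ml\cR\alpha,\alpha\mr=\sum\Ric_{ij}\ml\iota_i\alpha,\iota_j\alpha\mr-\tfrac12\sum R_{ijkl}\ml\iota_i\iota_j\alpha,\iota_k\iota_l\alpha\mr ,
$$
where $\iota_i=\iota_{e_i}$ and $R_{ijij}=\sec(e_i,e_j)$. For our decomposable form this becomes
$$
\ml\cR\alpha,\alpha\mr=f^2\sum_{i\le 2r<j}\sec(e_i,e_j),
$$
which is positive wherever $\alpha\ne0$. This contradicts $\int_M\big(|\nabla\alpha|^2+\ml\cR\alpha,\alpha\mr\big)=0$.
\end{proof}

The $7$ dimensional Eschenburg spaces and the Bazaikin spaces also have $b_2=1$, so the Proposition applies to them too.

\section{The flag manifolds $W^6$, $W^{12}$ and $W^{24}$}

We show that no invariant metric on $M=G/H$ is geometrically formal, whatever its curvature.

Let $P$ be $\CP^2$, $\HP^2$ or $\CaP$, normalized by $1\le\sec\le4$, and let $m=2,4,8$ be the dimension of a projective line $L\subset P$. We recall the standard description of $M$, see \cite{Wa} or \cite[Section 3]{BM}. It consists of the triples $(p_1,p_2,p_3)$ of points of $P$ with pairwise distance $\pi/2$, and so comes with three equivariant $\Sph^m$ bundles $\pi_i\colon M\to P$. Let $S_i$ be the fiber of $\pi_i$ through the base point $o$, and $V_i=T_oS_i$. Then $T_oM=V_1\oplus V_2\oplus V_3$ is a sum of inequivalent irreducible $H$-modules, and every invariant metric has the form
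$$
g=t_1Q|_{V_1}+t_2Q|_{V_2}+t_3Q|_{V_3}.
$$
Here $Q$ is the normal homogeneous metric for which the $\pi_i$ are Riemannian submersions. For $j\ne i$, the map $\pi_i$ takes $(S_j,Q)$ isometrically onto a projective line.

Let $\Phi$ be the $G$ invariant harmonic $m$-form on $P$ which restricts to the volume form of $L$, and put $\varphi_i=\pi_i^*\Phi$. At $o$ we split
$$
\varphi_1=\alpha+\beta,\qquad \alpha\in\Lambda^mV_2^*\oplus\Lambda^mV_3^*,\quad \beta\in\bigoplus_{0<a<m}\Lambda^aV_2^*\otimes\Lambda^{m-a}V_3^* .
$$
Note that $\alpha\ne0$. We will see that $\beta$ is always small compared to $\alpha$, whereas geometric formality would require it to be large.

\subsection{Every invariant metric satisfies $|\beta|^2\le\frac{26}7|\alpha|^2$}
Since $b_m(P)=1$, we have $*\Phi=\pm\Phi$. Moreover $\Phi/\vol(L)$ generates the integral cohomology ring of $P$. Hence $|\Phi|^2\vol(P)=|\int_P\Phi^2|=\vol(L)^2$. The line $L$ is a round sphere of radius $\frac12$, and polar coordinates give $\vol(P)=\vol(\Sph^{2m-1})\int_0^{\pi/2}\sin^{2m-1}r\,\cos^{m-1}r\,dr$. We obtain
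\begin{equation}\label{norm}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
m&2&4&8\\ \hline
\vol(L)&\pi&\pi^2/6&\pi^4/840\\
\vol(P)&\pi^2/2&\pi^4/120&6\pi^8/11!\\
|\Phi|^2&2&10/3&66/7
\end{array}
\end{equation}

Let $c_a$ be the squared $Q$-norm of the component of $\varphi_1$ in $\Lambda^aV_2^*\otimes\Lambda^{m-a}V_3^*$. Then $c_0=c_m=1$ and $\sum c_a=|\Phi|^2\le\frac{66}7$. Also $c_a=c_{m-a}$, since some element of $G$ fixes $p_1$ and interchanges $p_2$ and $p_3$, and this element preserves $\Phi$. With $x=1/t_2$ and $y=1/t_3$, the norms with respect to $g$ are $|\alpha|^2=x^m+y^m$ and
$$
|\beta|^2=\tfrac12\sum_{0<a<m}c_a\,(x^ay^{m-a}+x^{m-a}y^a)\le\tfrac12\big(\tfrac{66}7-2\big)(x^m+y^m)=\tfrac{26}7\,|\alpha|^2 .
$$
Here we used $(x^a-y^a)(x^{m-a}-y^{m-a})\ge0$.

\subsection{A geometrically formal one satisfies $|\beta|^2\ge\frac{96}{25}|\alpha|^2$}
We first check that Lemma \ref{iso} applies with $k=3$. The Gysin sequence gives $b_m(M)=2$. The integral of $\varphi_i$ over $S_j$ vanishes exactly when $i=j$, so the classes $[\varphi_i]$ span three distinct lines. On these lines $F$ vanishes, since $\Phi^3=0$. Finally, integration over the fibers of $\pi_1$ shows that $\int_M\varphi_1^2\wedge\varphi_2\ne0$, and so $F\ne0$.

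Let $u$ be the harmonic representative of $[\varphi_1]$. At $o$ write $u=u_0+\dots+u_m$, where $u_j$ has degree $j$ in $V_1$. The form $u-\varphi_1$ is invariant and exact. Its restriction to the homogeneous sphere $S_i$ is thus an invariant top degree form with integral zero, and hence vanishes. For $i=1,2,3$ this says that
$$
u_m=0\qquad\text{and}\qquad u_0=\alpha+\gamma\ \text{ with }\ \gamma\perp\alpha .
$$
The harmonic form $u$ is $L^2$-orthogonal to $u-\varphi_1$, and by invariance it is so pointwise. Therefore
\begin{equation}\label{proj}
|u|^2=\ml u,\varphi_1\mr=|\alpha|^2+\ml\gamma,\beta\mr .
\end{equation}

Now sum the identity of Lemma \ref{iso} over an orthonormal basis of $V_1$. Since $u_m=0$, we get
$$
\tfrac m3\,|u|^2=\sum_j j\,|u_j|^2\le(m-1)\big(|u|^2-|u_0|^2\big).
$$
As $\frac{m}{3(m-1)}\ge\frac8{21}>\frac38$, this implies $8|u_0|^2\le5|u|^2$. Inserting $|u_0|^2=|\alpha|^2+|\gamma|^2$ and \eqref{proj}, we find
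$$
3|\alpha|^2\le5|\gamma||\beta|-8|\gamma|^2\le\tfrac{25}{32}\,|\beta|^2 ,
$$
as claimed.

\smallskip

Since $\frac{96}{25}>\frac{26}7$, the two estimates are incompatible, and case (d) does not occur.

\begin{rem*}
In \cite[Section 4]{AZ} it is asserted that there are no invariant forms of positive degree less than $m$, and that $H^m(M,\R)$ is represented by linear combinations of the volume forms $\omega_i$ of the $V_i$. This is correct for $m=2$, but not for $m=4,8$. Indeed, $Q([X,Y],Z)$ is a non-zero invariant $3$-form. Furthermore, $d\omega_i$ is non-zero, of degree $m-1$ in $V_i$ and of degree one in each of the other two summands. For $m>2$ the forms $d\omega_i$ are therefore linearly independent, and no non-trivial combination of the $\omega_i$ is closed.
\end{rem*}

\section{The complex projective space $\CP^{2n+1}$}

In case (e) the isotropy representation is the sum of two irreducible modules $V$ and $W$, of dimensions $2$ and $4n$. Every invariant metric is thus of the form $g=s\,g_0|_V+t\,g_0|_W$, where $g_0$ is the Fubini--Study metric. The K\"ahler form $\omega$ of $g_0$ is harmonic for $g$. To see this, note that it differs from its harmonic representative by an invariant exact form. By averaging, this difference is the differential of an invariant $1$-form, and there are no such $1$-forms except $0$.

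The complex structure preserves $V$ and $W$. For a $g$-unit vector $X$ we therefore have $|\iota_X\omega|=1/s$ if $X\in V$, and $|\iota_X\omega|=1/t$ if $X\in W$. If $g$ is geometrically formal, Lemma \ref{iso} with $m=2$ and $k=2n+1$ gives $s=t$. Hence $g$ is symmetric, and the Theorem is proved.

\medskip

We close with the example showing that orientability is needed. The antipodal map on the fibers of $\Sph^2\to\CP^3\to\Sph^4$ commutes with $\Sp(2)$, preserves all of the metrics above, and acts by $-1$ on $H^2(\CP^3,\R)$. The quotient $\CP^3/\Z_2$ is a non-orientable homogeneous $6$-manifold whose real cohomology lies in degrees $0$ and $4$. So it is not a rational homology $6$-sphere, yet every metric on it is geometrically formal for degree reasons. If $s/t$ is close to $1$ but different from $1$, the quotient metric has positive curvature. It is not symmetric, since its lift to $\CP^3$ is not geometrically formal.

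\end{document}
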